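\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defprop}[theorem]{Definition/Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bof}{\boldsymbol f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Summability of normalizing transformations]{Summability of normalizing transformations\\ with respect to a quasi-homogeneous Hamiltonian}
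\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozo-Fern\'andez and Sch\"afke introduced summability with respect to an analytic germ. They conjectured that a generic perturbation of the Hamiltonian system of $h=y^2-x^3$ is brought to Loray's formal normal form by a transformation summable with respect to $h$. We prove this conjecture. For a suitable choice of the monomials in the normal form, we extend it to all non-integrable perturbations of $y^2-x^n$, $n\geq2$, and we determine the singular directions. For any quasi-homogeneous Hamiltonian $h$ with an isolated singularity, we show that the final normal forms and their normalizing transformations are Gevrey with respect to $h$, of an order given by the holonomy. We also give a criterion for their summability in terms of exponential periods of the Milnor fibre.
\end{abstract}

\maketitle

\section{Introduction}

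Since Poincar\'e and Dulac, singular points of holomorphic vector fields have been studied through formal normal forms. The normalizing series usually diverge, and one wants to know whether they nevertheless determine analytic objects. For resonant saddles in the plane, J.~Martinet and J.-P.~Ramis \cite{MR} showed that they do: they are summable with respect to the resonant monomial, which is the first integral of the linear part. This kind of summability was later studied systematically in \cite{CDMS}.

For degenerate singular points, the first integral of the leading part is no longer a monomial, and the normal form itself can diverge. F.~Loray \cite{Lo} obtained formal normal forms for cuspidal singularities; see also E.~Str\'o\.zyna and H.~\.Zo\l\c{a}dek \cite{SZ}. For a generic perturbation of $\dot x=2y$, $\dot y=3x^2$, his orbital normal form is
\begin{equation}\label{loray}
\dot x=2y+2xN,\quad \dot y=3x^2+3yN,\qquad N=x+c(h),\quad h=y^2-x^3,
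\end{equation}
where $c$ is a formal series with $c(0)=0$. E.~Paul \cite{P1} extended the construction to every quasi-homogeneous Hamiltonian $h$ with an isolated singularity. His final normal forms contain $\mu-1$ formal series in $h$, where $\mu$ is the Milnor number.

M.~Canalis-Durand and R.~Sch\"afke \cite{CDS} proved that the normal form \eqref{loray} and the normalizing transformations are divergent but $1$-summable. Their summation takes place in one variable $t$, where $h=t^6$. Two questions were raised after their work. Paul \cite[Section 5]{P2} asked for a proof of the $k$-summability of the final normal forms in general, and for the geometric meaning of $k$. J.~Mozo-Fern\'andez and R.~Sch\"afke \cite{MS} built a theory of summability with respect to an analytic germ, continued in \cite{CMS}, and conjectured that \eqref{loray} is reached by a transformation that is summable with respect to $y^2-x^3$. This asks for sums on whole $h$-sectors, which come arbitrarily close to the separatrix at a fixed distance from the origin. Gevrey estimates are known for normal forms of other types \cite{LS,BV}, but we know of no summability result for the forms of Loray and Paul with $\mu>1$ other than \cite{CDS}.

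In this article we prove the conjecture: the transformation is $h$-$\frac16$-summable (Theorem \ref{conj}). We then remove both the genericity and the restriction to the ordinary cusp. Every perturbation of the Hamiltonian system of $h=y^2-x^n$ without a first integral has a normal form of Loray's type, with leading term $x^{M-1}$, such that the normal form and the normalizing transformation are $h$-$\kappa$-summable with $\kappa=\frac Mn-\frac12$ (Theorem \ref{cusps}). This covers the nilpotent singularities of generalized cusp type. The singular directions are given by the zeros of an explicit entire function, and each of them occurs (Proposition \ref{sharp}).

Both theorems come from a result on arbitrary quasi-homogeneous Hamiltonians (Theorem \ref{main}). Let $\delta$ be the degree of $h$, and let $k$ be the lowest order of tangency to the identity in the holonomy along the Milnor fibre $\{h=1\}$. Then final normal forms and their normalizing transformations are always $h$-$\frac\delta k$-Gevrey. They are $h$-$\frac k\delta$-summable in every direction that satisfies an ellipticity condition and avoids the zeros of a determinant of exponential periods. Paul's question is thus answered under this condition. We verify the condition for $y^2-x^n$, and we do not claim it in general. The monomials used in Theorem \ref{cusps} differ from Loray's, and the choice matters in our proof.

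Our method is to solve the equations that conjugate the holonomies along a graph in the Milnor fibre. If the vertices are placed at turning points and the edges are suitably oriented, these equations lose no derivatives, and the implicit function theorem applies in algebras of summable series. Paul \cite{P1} had suggested that a geometric interpretation of the formal invariants might lead to summability, and he uses this holonomy in \cite{P2}. The idea of locating the singularities in the Borel plane at the zeros of an entire function comes from \cite{CDS}. To reach the separatrix, we combine path lifting as in \cite{MM} with the Ramis--Sibuya theorem of \cite{MS}.

The article is organized as follows. Section \ref{prel} recalls normal forms and summability. Section \ref{transfer} reduces summability with respect to $h$ to summability in one variable. Section \ref{general} contains the general theorem. It rests on an estimate for the holonomy near turning points, which is proved in Section \ref{holproof}. Section \ref{cuspidal} treats the cuspidal singularities.

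\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $\bx=(x,y)$, $\OO=\CC\{\bx\}$ and $\hat\OO=\CC[[\bx]]$. The space of bounded holomorphic functions on $U$ is $\OO_b(U)$. The letters $A,C$ stand for positive constants whose values may change. We fix positive integers $p_1,p_2$ and put
$$t\cdot\bx=(t^{p_1}x,t^{p_2}y),\quad R=p_1x\partial_x+p_2y\partial_y,\quad \|\bx\|=\max(|x|^{1/p_1},|y|^{1/p_2}),$$
and $B_r=\{\|\bx\|<r\}$. Degrees, orders and initial forms of series in $\bx$ refer to these weights.

Let $h$ be a quasi-homogeneous polynomial of degree $\delta$ with an isolated critical point at the origin, of Milnor number $\mu$. Put $\delta_0=\delta-p_1-p_2\geq0$. For $b\in\hat\OO$ of order $>\delta_0$, let
$$X_b=X_0+bR,\qquad X_0=h_y\partial_x-h_x\partial_y .$$
Up to a unit factor, these are the perturbations of $X_0$ by terms of higher degree that are tangent to $\{h=0\}$ \cite{P1}.

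The Milnor fibre $S=\{h=1\}$ is a compact connected Riemann surface with finitely many punctures. It carries the nowhere vanishing form $\omega=dx/h_y=-dy/h_x$. The products of $\omega$ with a monomial basis of $\OO/(h_x,h_y)$ form a basis of $H^1(S,\CC)$ \cite{Br}. Writing $\bx=t\cdot s$ with $s\in S$, we have $h=t^\delta$, and the foliation of $X_b$ is given by
\begin{equation}\label{leaf}
\frac{dt}t=t^{-\delta_0}\,b(t\cdot s)\,\omega .
\end{equation}

\subsection{Formal normal forms}
A \emph{fibered transformation} is a formal map $\Phi_u(\bx)=e^{u(\bx)}\cdot\bx$ with $u\in\hat\OO$ and $u(0)=0$. It sends $(t,s)$ to $(te^{u(t\cdot s)},s)$, and such maps form a group. By \eqref{leaf}, $\Phi_u$ carries the foliation of $X_N$ to that of $X_b$ if and only if
\begin{equation}\label{conjeq}
X_0u+N\,(1+Ru)=e^{-\delta_0u}\;b\circ\Phi_u .
\end{equation}

\begin{definition}\label{final}
A \emph{final normal form} of \emph{level} $k\geq1$ is a series
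$$N=Q+\sum_{i=2}^\mu c_i(h)\,a_i,\qquad Q\in\OO,\quad c_i\in\CC[[h]],$$
with the following properties.
\begin{enumerate}
\item The initial form $a_1$ of $Q$ has degree $\delta_0+k$, and each $c_i(h)a_i$ has higher order.
\item The $a_i$ are quasi-homogeneous polynomials, and $a_1\omega,\dots,a_\mu\omega$ is a basis of $H^1(S,\CC)$.
\end{enumerate}
A \emph{normalization} of $X_b$ is a solution $(u,N)$ of \eqref{conjeq} in which $N$ is a final normal form.
\end{definition}

\begin{remark}\label{meaning}
(1) By \cite{P1}, a fibered transformation reduces any $b$ to a combination, with coefficients in $\CC[[h]]$, of a monomial basis of $\OO/(h_x,h_y)$. Any one nonzero coefficient can be made rational. Choose one that contributes to the initial form, and let $Q$ consist of its term and the rest of the initial form. This gives a normalization in the above sense. The only exception is when all coefficients vanish. Then $X_b$ has a formal first integral and, if $b$ converges, a holomorphic one \cite{MM}.

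(2) For $X_N$, the holonomy of \eqref{leaf} along a loop $\gamma$ in $S$ is $t\mapsto t+t^{k+1}\int_\gamma a_1\omega+\cdots$. Hence $k$ is the lowest order of tangency to the identity in the holonomy group of $X_b$ along $S$.
\end{remark}

\subsection{Summability in one variable and with respect to a germ}
For series in one variable with coefficients in a Banach space we refer to \cite{Ba}. We use the theorems of Borel--Ritt, Watson and Ramis--Sibuya. We also use that $1/k$-Gevrey series, and series that are $k$-summable in a given direction, are stable under algebraic operations, composition and inversion.

\begin{definition}\label{hsum}
A series $f\in\hat\OO$ is \emph{$h$-$1/\kappa$-Gevrey} if $f=\sum g_nh^n$, where $\sum g_n\lambda^n\in\OO_b(B_r)[[\lambda]]$ is $1/\kappa$-Gevrey for some $r>0$. It is \emph{$h$-$\kappa$-summable in the direction $d$} if $r$ and the $g_n$ can be chosen so that $\sum g_n\lambda^n$ is $\kappa$-summable in the direction $d$. It is \emph{$h$-$\kappa$-summable} if this holds for all but finitely many $d$ modulo $2\pi$.
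\end{definition}

These are the notions of \cite{MS}, in the form of its statements 7.5 and 7.22. That article considers sectors of opening at most $2\pi$. For $\kappa\leq\frac12$, and in particular for the conjecture, the sectors in $\lambda$ have to be taken on the Riemann surface of the logarithm, as usual.

For a sector $W\subset\CC$, let $\Pi_W=\{\bx\in B_r;\ h(\bx)\in W\}$.

\begin{theorem}[{\cite[4.7, 4.8, 7.3 and 7.18]{MS}}]\label{MS}
There is a linear operator $\cT$ that assigns to each holomorphic function $f$ on $\Pi_W$ a holomorphic function $\cT f(\lambda,\bx)$ of small $\lambda\in W$ and of $\bx$ in a smaller polydisk $B_{r'}$. It has the following properties.
\begin{enumerate}
\item We have $\cT f(h(\bx),\bx)=f(\bx)$, and $\cT$ commutes with restriction to subsectors. If $|f|\leq K(|h|)$, then $|\cT f|\leq CK(|\lambda|)/|\lambda|$.
\item Let finitely many sectors $W$ cover $\CC^*$, and let $f_W\in\OO_b(\Pi_W)$ have differences $O(\exp(-A|h|^{-\kappa}))$. Then the $\cT f_W$ have a common $1/\kappa$-Gevrey asymptotic expansion in $\OO_b(B_{r'})[[\lambda]]$, for some $r'>0$.
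\end{enumerate}
\end{theorem}

\section{From one variable to the germ}\label{transfer}

\begin{theorem}\label{trans}
Let each of $b$ and $N$ be a finite sum of terms $c(h)a$ of order $>\delta_0$, with $c\in\CC[[h]]$ and $a\in\OO$. Let $u$ satisfy \eqref{conjeq}, let $s_0\in S$, let $k$ be a positive integer, and put $\kappa=k/\delta$.
\begin{enumerate}
\item If $u(t\cdot s_0)$ and all the series $c(t^\delta)$ are $1/k$-Gevrey, then $u$ is $h$-$1/\kappa$-Gevrey.
\item If they are $k$-summable in the direction $\theta$, then $u$ is $h$-$\kappa$-summable in the direction $\delta\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: paths.} The $\delta$-th roots of unity act on $S$. Choose disjoint punctured coordinate discs around the punctures, called the \emph{ends}, such that this action permutes them and is given by rotations in their coordinates. Their complement $K$ is compact, and we may assume $s_0\in K$. A \emph{standard path} starts at $s_0$, runs in $K$ for a length bounded by a fixed large constant, and then possibly follows a radius into an end.

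On an end with coordinate $z$, the functions $x,y$ are meromorphic. Hence $\|s\|$ is comparable to a negative power of $|z|$, and $|dx|\leq C\|s\|^{p_1}|dz/z|$, $|dy|\leq C\|s\|^{p_2}|dz/z|$. As the critical point of $h$ is isolated, at each point we have $|h_y|\geq A\|s\|^{\delta-p_2}$ or $|h_x|\geq A\|s\|^{\delta-p_1}$. Thus $|\omega|\leq C\|s\|^{-\delta_0}|dz/z|$. For a standard path $\gamma$ ending at $s$ we obtain
\begin{equation}\label{paths}
A\leq\|\cdot\|\leq C\|s\|\ \text{ on }\gamma,\qquad \int_\gamma\|\cdot\|^{\delta_0+1}|\omega|\leq C\|s\| .
\end{equation}

\emph{Step 2: multivalued conjugacies.} Cover $\CC^*$ by finitely many sectors $V$ of opening $<\pi/k$. On slightly larger sectors, choose functions whose Gevrey expansions are $u(t\cdot s_0)$ and the $c(t^\delta)$. In case (2), add a sector $V_0$ of opening $>\pi/k$ bisected by $\theta$, on which we take the sums. We get functions $u_V(t)$, $b_V(t,s)$ and $N_V(t,s)$, the last two bounded by $C\|t\cdot s\|^{\delta_0+1}$. The estimates below hold on sectors slightly larger than $V$.

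Let $t\in V$, and let $\gamma$ be a standard path ending at $s$, with $t\cdot s\in B_r$. Starting from $(t,s)$, solve \eqref{leaf} with $N_V$ backwards along $\gamma$, arriving at $(t_0,s_0)$. From $(t_0e^{u_V(t_0)},s_0)$, solve \eqref{leaf} with $b_V$ along $\gamma$. Write the final point as $(te^{u_{V,\gamma}(t)},s)$. The right hand sides of these equations, and their derivatives with respect to $\log t$, are bounded by $C|t|\,\|\cdot\|^{\delta_0+1}|\omega|$. By \eqref{paths}, the integral of this bound is at most $Cr$. So $\log t$ moves by $O(r)$. For small $r$, the functions $u_{V,\gamma}$ are therefore defined and uniformly bounded, and Gronwall's lemma applies with constants independent of $t$ and $\gamma$.

We claim that, if $\tilde\gamma$ ends at $\tilde s$, then
\begin{equation}\label{small}
|u_{V,\gamma}(t)-u_{\tilde V,\tilde\gamma}(\tilde t)|\leq C\exp(-A|t|^{-k})\qquad\text{whenever }t\cdot s=\tilde t\cdot\tilde s .
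\end{equation}
Consider first paths contained in $K$. For $\gamma=\tilde\gamma$ and $t=\tilde t$, the claim follows from Gronwall's lemma. By the Ramis--Sibuya theorem, applied in the space of bounded families indexed by $\gamma$, the $u_{V,\gamma}$ have Gevrey expansions uniformly in $\gamma$. The truncations of $u$ solve the conjugacy equation for $N_V,b_V$ to arbitrarily high order in $t$, uniformly on $K$. By Gronwall's lemma again, the expansion of $u_{V,\gamma}$ is $u(t\cdot s)$. As $\tilde t/t$ is a $\delta$-th root of unity, the two functions in \eqref{small} have the same Gevrey expansion in $t$. This proves the claim for $s\in K$.

If $s\notin K$, the root of unity identifies the radial parts of $\gamma$ and $\tilde\gamma$. At the start of the radial part, the two conjugacies are exponentially close by the previous case. Along it, the two versions of each equation differ by at most $C\exp(-A|t|^{-k})|\omega|$. Moreover $\int_\gamma|\omega|\leq C/|t|$ by \eqref{paths}. Gronwall's lemma gives \eqref{small}.

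\emph{Step 3: gluing.} Cover $S$ by finitely many small discs and sectors of the ends, denoted $U_j$. For each of them choose a continuous family of standard paths ending at its points. Take a subordinate partition of unity $\chi_j$ that depends only on $\arg z$ near the punctures.

Let $W$ be a sector of opening $<\min(2\pi,\pi/\kappa)$, bisected by $d$, on which a branch of the $\delta$-th root takes its values in some $V$. Then $t=h^{1/\delta}$ and $s=t^{-1}\cdot\bx$ are holomorphic on $\Pi_W$. Step 2 gives a holomorphic function $u_j$ on the part of $\Pi_W$ where $s\in U_j$. Put $g=\sum\chi_j(s)u_j$. The first derivatives of $\chi_j(s(\bx))$ are $O(|h|^{-C})$, so \eqref{small} gives $\bar\partial g=O(\exp(-A|h|^{-\kappa}))$.

Let $P=\exp(A'(e^{-id}h)^{-\kappa})$ with $0<A'<A$. The form $P\bar\partial g$ is bounded and $\bar\partial$-closed, and $\Pi_W$ is bounded and pseudoconvex. By \cite[Theorem 4.4.2]{Ho}, there is $v\in L^2(\Pi_W)$ with $\bar\partial v=P\bar\partial g$. After reducing $W$ and $r$ slightly, each point $\bx$ is the centre of a ball of radius $\varrho=A|h(\bx)|$ contained in the original domain. Hence
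$$|v(\bx)|\leq C\big(\varrho^{-2}\|v\|_{L^2}+\varrho\sup|\bar\partial v|\big)\leq C|h(\bx)|^{-2}.$$
So $f_W=g-v/P$ is holomorphic and bounded, and differs from each $u_j$ by $O(\exp(-A|h|^{-\kappa}))$.

\emph{Step 4: conclusion.} By \eqref{small}, Theorem \ref{MS} applies to a finite family of such $f_W$. Let $\sum g_n\lambda^n$ be the common expansion of the $\cT f_W$, and put $f=\sum g_nh^n$. For $s\in K$, both $f(t\cdot s)$ and $u(t\cdot s)$ are asymptotic expansions of $f_W(t\cdot s)$. Hence $f=u$, which proves (1).

In case (2), \eqref{small} and Watson's lemma show that $u_{V_0,\gamma}$ depends only on the end point of $\gamma$. It defines a holomorphic function $u_0(t,s)$. On each narrow subsector of $V_0$, we can view $u_0$ as a function on an $h$-sector, exponentially close to some $f_W$. Its image under $\cT$ thus has the Gevrey expansion $\sum g_n\lambda^n$. Finitely many of these images glue to a function on a sector of opening $>\pi/\kappa$ bisected by $\delta\theta$. This proves (2).
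\end{proof}

\begin{remark}
The sum of $u$ is the function $u_0$. By construction, it gives an analytic conjugacy between the summed foliations on the whole $h$-sector.
\end{remark}

\section{Gevrey character and summability of normal forms}\label{general}

In this section $b\in\OO$, and $(u,N)$ is a normalization of $X_b$ of level $k$. We put
$$\kappa=k/\delta,\qquad w=t^{-k},\qquad\alpha_i=-k\,a_i\omega,\qquad\beta=\alpha_1 .$$
The foliation of $X_N$ is then $dw=\beta+O(t)$. The zeros of $\beta$ are its \emph{turning points}.

\subsection{Statement of the theorem}
A \emph{spine} is a finite oriented graph $\Gamma$ with a homotopy equivalence $\Gamma\to S$ under which the edges become piecewise smooth paths. An edge $e$ goes from $e_-$ to $e_+$. Let $\phi_e$ be the primitive of $\beta$ along $e$ that vanishes at $e_-$, and let $L_e=\int_e\beta$. Fix a vertex $p_0$. For $\bv=(f_1,\dots,f_\mu,(v_p)_{p\neq p_0})$, where $p$ runs over the vertices, put $v_{p_0}=0$ and
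$$(\cL(\tau)\bv)_e=\sum_{i=1}^\mu f_i\int_ee^{-\tau\phi_e}\alpha_i+e^{-\tau L_e}v_{e_+}-v_{e_-}.$$
The matrix $\cL(\tau)$ is square, because $\Gamma$ has Euler characteristic $1-\mu$. Its determinant $D_\Gamma$ is an entire function.

\begin{defprop}
We have $D_\Gamma(0)\neq0$. For $\tau\neq0$, we have $D_\Gamma(\tau)=0$ if and only if there is a holomorphic function $U\neq0$ on $S$ such that $dU-\tau U\beta$ is a linear combination of $\alpha_2,\dots,\alpha_\mu$. The discrete set $\Sigma$ of these $\tau$ is called the \emph{spectrum} of $N$.
\end{defprop}

\begin{proof}
The equation $\cL(\tau)\bv=0$ says that the solution of $dU-\tau U\beta+\sum f_i\alpha_i=0$ that vanishes at $p_0$ is single valued and takes the values $v_p$ at the vertices. For $\tau=0$ this forces $\bv=0$, as the $\alpha_i$ form a basis of $H^1(S,\CC)$. For $\tau\neq0$, replacing $U$ by $U-f_1/\tau$ gives a bijection between the nonzero vectors of the kernel and the functions in the statement.
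\end{proof}

For $p\in S$, let $\ord_p$ be the order of vanishing on $S$, and put $m_p=1+\ord_pa_1$.

\begin{definition}\label{elliptic}
A direction $\theta$ is \emph{elliptic} if there is a spine with the following properties.
\begin{enumerate}
\item[(E1)] On each edge, $\re(e^{ik\theta}\phi_e)>0$ except at the initial point, and $\phi_e$ maps an initial arc injectively onto a line segment.
\item[(E2)] One of the two following cases holds. In both we put $\lambda_1=1$.
\begin{enumerate}
\item[(a)] We have $m_p=2$ at every vertex. We put $\lambda_i=\frac12$ for $i\geq2$.
\item[(b)] At every vertex $p$, all the $a_i$ and all quasi-homogeneous components of $Q$ have $\ord_p\geq m_p-1$. We put $\lambda_i=\min_p(1+\ord_pa_i)/m_p$.
\end{enumerate}
\item[(E3)] The function $\tau^{\lambda_1+\dots+\lambda_\mu}D_\Gamma(\tau)$ does not tend to $0$ as $\tau\to\infty$ with $\arg\tau=k\theta$.
\end{enumerate}
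\end{definition}

\begin{theorem}\label{main}
Let $b\in\OO$, and let $(u,N)$ be a normalization of $X_b$ of level $k$.
\begin{enumerate}
\item The series $c_i$ are $1/\kappa$-Gevrey. The series $u$ and the components of $\Phi_u$ and $\Phi_u^{-1}$ are $h$-$1/\kappa$-Gevrey.
\item Suppose that $\theta$ is elliptic and that the ray $\arg\tau=k\theta$ does not meet $\Sigma$. Then the $c_i$ are $\kappa$-summable in the direction $\delta\theta$. The series $u$ and the components of $\Phi_u$ and $\Phi_u^{-1}$ are $h$-$\kappa$-summable in that direction.
\end{enumerate}
\end{theorem}

\begin{remark}\label{limit}
Assume (E1) and (E2). By Laplace's method, the matrix
$$\cL(\tau)\operatorname{diag}(\tau^{\lambda_1},\dots,\tau^{\lambda_\mu},1,\dots,1)$$
has a limit as $\tau\to\infty$ in a sector around $\arg\tau=k\theta$. Condition (E3) says that this limit is invertible. It involves only the leading coefficients of the $a_i$ at the vertices and the initial directions of the edges.
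\end{remark}

\subsection{Algebras of summable series}\label{algebras}
Write $\tau=\xi^k$, and consider a domain
$$\Omega=\{|\xi|<\eps_0\}\cup\{|\xi|<r_1,\ |\arg\xi-\theta|<\eps_0\}$$
such that $\xi^k\notin\Sigma$ on its closure. We treat two cases together.

In the \emph{bounded case}, $r_1$ is finite, the spine is arbitrary, and we put all $\lambda_i=1$. Taking $r_1=0$ will give statement (1).

In the \emph{unbounded case}, $r_1=\infty$, and $\theta$ and the spine are as in statement (2). By (E1) and Remark \ref{limit}, we can take $\eps_0$ so small that on $\Omega$
\begin{gather}
|e^{-\tau\phi_e}|\leq Ce^{-A|\phi_e||\tau|}\quad\text{along every edge},\label{decay}\\
\operatorname{diag}\big((1+|\tau|)^{-\lambda_1},\dots,(1+|\tau|)^{-\lambda_\mu},1,\dots,1\big)\,\cL(\tau)^{-1}\ \text{ is bounded}.\label{inverse}
\end{gather}
Both properties are trivial in the bounded case.

For $g=\sum g_nt^n$, let $\cB g=\sum_{n\geq1}g_n\tau^{n/k-1}/\Gamma(n/k)$ be its Borel transform. For $\nu\in\RR$, let $\cA^\nu$ be the space of those $g$ for which $\tau\cB g$ is a holomorphic function of $\xi\in\Omega$ and
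$$\|g\|_\nu=|g_0|+\int_0^\infty M_g(\rho)(1+\rho)^\nu e^{-\Lambda\rho}\,d\rho<\infty .$$
Here $M_g(\rho)=\sup\{|\cB g|;\ \xi\in\Omega,\ |\tau|=\rho\}$, with $\sup\emptyset=0$. Let $\cA^\nu_*$ be the subspace where $g_0=0$. The number $\Lambda>2\eps_0^{-k}$ is a parameter, and \emph{all constants are independent of $\Lambda$}.

By the mean value inequality and the maximum principle, $\cA^\nu$ is complete, the coefficients $g_n$ are continuous on it, and $\cB g$ grows at most exponentially on smaller sectors. So its elements are $1/k$-Gevrey, and in the unbounded case they are $k$-summable in the direction $\theta$.

Products correspond to convolutions along rays, so $\cA^0$ is a Banach algebra. The derivation $\partial=d/dw=-k^{-1}t^{k+1}d/dt$ corresponds to multiplication by $-\tau$. Hence $\|g\|_1=\|g\|_0+\|\partial g\|_0$, and $\cA^1$ is a Banach algebra too. Multiplication of $\cB g$ by a holomorphic function of $\tau$ that is $O((1+|\tau|)^\lambda)$ is bounded from $\cA_*^\nu$ to $\cA_*^{\nu-\lambda}$. Finally, $\|t\|_1\to0$ as $\Lambda\to\infty$.

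We call a map between such spaces \emph{tame} if it vanishes at $0$ and is holomorphic and bounded on a ball around $0$, with radius and bound independent of $\Lambda$. By Cauchy's estimates, compositions of tame maps are tame. So are implicit functions, provided that the inverse of the relevant derivative is bounded independently of $\Lambda$.

For $a\in\CC[[t]]$ we write $g(w+a)=\sum_l a^l\partial^lg/l!$. For constant $a$, this shift multiplies $\cB g$ by $e^{-a\tau}$.

\begin{lemma}\label{tools}
\begin{enumerate}
\item Let $a\in\CC$ satisfy $|e^{-a\tau}|\leq Ce^{-A|\tau|}$ on $\Omega$. Then $(g,\eta)\mapsto g(w+a+\eta)$ is tame from $\cA^\nu_*\times\cA^1_*$ to $\cA^1_*$, for every $\nu$.
\item Let $Jt^n=0$ for $n\leq k$ and $Jt^n=\frac k{k-n}t^n$ for $n>k$, so that $J\partial v=t^kv$ for $v\in t\CC[[t]]$. Then $J$ is bounded from $\cA^0_*$ to $\cA^1_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
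Statement (1) follows from $\|(\partial^lg)(w+a)\|_1\leq C\,l!\,(2/A)^l\|g\|_\nu$.

For (2), integrate Cauchy's inequality $|g_n|\rho^{n/k-1}\leq\Gamma(n/k)M_g(\rho)$ over $\rho<1/\Lambda$. This gives $\|g_nt^n\|_0\leq C\|g\|_0$ for $n\leq k$. So we may assume $g\in t^{k+1}\CC[[t]]$. Then $\cB Jg=-\int_0^\tau\cB g\,d\tau/\tau$, and
$$\|Jg\|_0\leq\int_0^\infty M_g(\rho)e^{-\Lambda\rho}\frac{d\rho}{\Lambda\rho}.$$
The part $\rho\geq1/\Lambda$ is at most $\|g\|_0$. For $\rho<1/\Lambda$, Schwarz's lemma gives $M_g(\rho)\leq(\Lambda\rho)^{1/k}M_g(1/\Lambda)$. So the other part is at most $kM_g(1/\Lambda)/\Lambda\leq k\int_{1/\Lambda}^{2/\Lambda}M_g\leq ke^2\|g\|_0$. We conclude with the identity $\partial Jg=t^k(g-Jg)$.
\end{proof}

\subsection{The holonomy equations}
Let $\tilde Q(t,s)=t^{-\delta_0-k}Q(t\cdot s)$. For a vector $\bof=(f_0,f_2,\dots,f_\mu)$ of series in $t\CC[[t]]$, consider the formal foliation
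\begin{equation}\label{model}
dw=-k\,G\,\omega,\qquad G=\tilde Q(f_0,s)+\sum_{i=2}^\mu f_i\,a_i(s).
\end{equation}
It is the foliation of $X_N$ when
\begin{equation}\label{true}
f_0=t,\qquad f_i=t^{\deg a_i-\delta_0-k}c_i(t^\delta).
\end{equation}
Let $H_e(w)\in w+L_e+t\CC[[t]]$ be its holonomy along $e$.

In the unbounded case with (E2)(a), the turning points move with $t$. Near a vertex $p$, the function $G$ has a unique zero $s=\pi_p(\bof)$, where $\pi_p$ is a holomorphic germ on $(\CC^\mu,0)$. We let $\Theta_p$ be the holonomy from the curve $s=\pi_p(\bof)$, parametrized by $w$, to the curve $s=p$. As $G$ vanishes at $p$ when $\bof=0$, the series $\Theta_p(w)-w$ is at least quadratic in $\bof$ and its derivatives. In all other cases we let $\Theta_p$ be the identity. Write
$$\Theta_{e_+}^{-1}\circ H_e\circ\Theta_{e_-}(w)=w+L_e+\eta_e .$$
Solving \eqref{model} by successive approximation gives
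\begin{equation}\label{linear}
\eta_e=\sum_{i=2}^\mu\int_ef_i(w+\phi_e)\,\alpha_i+\cdots,
\end{equation}
where the omitted terms depend only on $f_0$ or are at least quadratic in $\bof$ and its derivatives.

\begin{proposition}\label{hol}
The series $\eta_e$ and $H_e\circ\Theta_{e_-}(w)-w-L_e$ are tame functions of $\bof\in\cA^1_*\times\prod_{i\geq2}\cA_*^{1-\lambda_i}$ with values in $\cA^1_*$.
\end{proposition}

So the nonlinear holonomy gains as many derivatives as $\cL^{-1}$ loses. We postpone the proof to Section \ref{holproof}.

\begin{proof}[Proof of Theorem \ref{main}]
In this proof, ``good'' means $1/k$-Gevrey in the bounded case, and $k$-summable in the direction $\theta$ in the unbounded case. It suffices to show that the $c_i(t^\delta)$, and $u(t\cdot s_0)$ for one $s_0$, are good. Indeed, Theorem \ref{trans} then applies to $\Phi_u$. After exchanging $b$ and $N$, it also applies to $\Phi_u^{-1}$.

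Write $\Phi_u=\Phi_{u'}\circ\Phi_{u''}$, where $u'$ is the truncation of $u$ at degree $k$. Then $u''$ has order $>k$, and $u(t\cdot s_0)$ is good if $u''(t\cdot s_0)$ is. Replacing $b$ by its transform under the convergent map $\Phi_{u'}$, we may assume that $u$ has order $>k$. By \eqref{conjeq}, $b$ then has the initial form $a_1$. Its holonomy along $e$ is therefore $H_e^b(w)=w+L_e+g_e(t)$ with $g_e\in t\CC\{t\}$.

Take $\bof$ as in \eqref{true}. The maps $\Psi_p(w)=we^{-ku(t\cdot p)}$ lie in $w+t\CC[[t]]$ and satisfy
\begin{equation}\label{square}
\Psi_{e_+}\circ H_e=H^b_e\circ\Psi_{e_-}.
\end{equation}
Write $\Psi_p\circ\Theta_p(w)=w+v+v_p$ with $v_{p_0}=0$, and put $f_1=\partial v$. With $\bv=(f_1,\dots,f_\mu,(v_p))$, equation \eqref{square} becomes $\cF(t,\bv)=0$, where
\begin{multline*}
\cF_e(f_0,\bv)=\eta_e+\int_ef_1(w+\phi_e)\,\beta+\eta_e\int_0^1f_1(w+L_e+\sigma\eta_e)\,d\sigma\\
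+v_{e_+}(w+L_e+\eta_e)-v_{e_-}-g_e\big(f_0\,(1+Jf_1+f_0^kv_{e_-})^{-1/k}\big).
\end{multline*}

We now regard $f_0$ and the components of $\bv$ as free variables in $t\CC[[t]]$. By \eqref{linear}, the coefficient of $t^n$ in $\cF(t,\bv)$ is $\cL(0)$ applied to the coefficient of $t^n$ in $\bv$, plus a function of the earlier coefficients. Since $\cL(0)$ is invertible, $\cF(t,\bv)=0$ has only one formal solution.

By Proposition \ref{hol}, Lemma \ref{tools} and \eqref{decay}, each $\cF_e$ is a tame function of $f_0,v_p\in\cA^1_*$ and $f_i\in\cA_*^{1-\lambda_i}$, $1\leq i\leq\mu$, with values in $\cA^1_*$. For the second term, note that it multiplies $\cB f_1$ by $(1-e^{-\tau L_e})/\tau$. By \eqref{linear}, the derivative of $\cF$ with respect to $\bv$ at $(0,0)$ multiplies $\cB\bv$ by $\cL(\tau)$. By \eqref{inverse}, its inverse is bounded. Hence $\cF(f_0,\bv)=0$ has a solution in these spaces for every $f_0$ in a ball whose radius is independent of $\Lambda$. For large $\Lambda$, this ball contains $t$.

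By uniqueness, the resulting solution is the one that comes from $(u,N)$. So the $f_i$, the $v_p$ and $t^kv=Jf_1$ are good, and hence so are the $c_i(t^\delta)$. In the coordinate $t$, the maps $\Psi_{e_-}\circ\Theta_{e_-}$ and $H_e\circ\Theta_{e_-}$ are good formal diffeomorphisms. By \eqref{square}, so is $\Psi_{e_+}$. Thus $u(t\cdot e_+)$ is good.
\end{proof}

\section{Proof of Proposition \ref{hol}}\label{holproof}

We compute the holonomy along \emph{formal leaves}. A formal leaf is a family $(W(\sigma),Z(\sigma))$ that solves \eqref{model} with $\bof$ evaluated at $W$. Here $W\in w+\CC[[t]]$, and $Z$ is a point of $S$ with coordinates in $\CC[[t]]$. All coefficients are continuous in $\sigma\in[0,1]$, and of class $C^1$ except at finitely many points.

Near any point of $S$, equation \eqref{model} has a formal first integral $w-\int\beta+O(t)$, which is constant along formal leaves. So $W(1)$ depends only on the initial point, on $Z(1)$, and on the homotopy class of the path $Z|_{t=0}$. We are therefore free to choose the parametrization.

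Away from the initial point of an edge, we use $S$ for this. The notation $s+z$ refers to a local coordinate at $s$.

\begin{lemma}\label{regular}
Let $s$ be a point of $e$, other than the initial one in the unbounded case. Let $\eta,z,z'\in\cA^1_*$. Follow the leaf through $(w+\phi_e(s)+\eta,\,s+z)$ along the rest of $e$, up to $e_++z'$. It arrives at $W=w+L_e+\eta'$, where $\eta'\in\cA^1_*$ is a tame function of $(\bof,\eta,z,z')$.
\end{lemma}

\begin{proof}
Let $Z$ move linearly from $s+z$ to $s$, then along $e$, and then linearly from $e_+$ to $e_++z'$. Write $W=w+\phi_e(Z|_{t=0})+\eta(\sigma)$. Then \eqref{model} is an ordinary differential equation for $\eta(\sigma)$ in $\cA^1_*$. By \eqref{decay} and Lemma \ref{tools}(1), its right hand side is tame, uniformly in $\sigma$. It vanishes when $\bof,z,z'$ vanish. So Picard's iteration converges on a ball independent of $\Lambda$.
\end{proof}

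This settles the bounded case. In the unbounded case, it remains to leave the initial vertex. Here we use $w$ as the parameter, so that no unknown series is substituted into $\bof$.

\begin{lemma}\label{singular}
Let $m\geq1$ and $n_1,\dots,n_q\geq0$ be integers. Let $F(z,y_1,\dots,y_q)$ be holomorphic near $0$, with $F(z,0)=0$. Let $z_0\neq0$ be small enough, depending only on $F$ and $m$. Suppose that $\ell=z_0^m$ satisfies $|e^{-\sigma\ell\tau}|\leq Ce^{-A\sigma|\tau|}$ on $\Omega$ for $0\leq\sigma\leq1$. Then the equation
\begin{equation}\label{turn}
\frac{d(z^m)}{dW}=1+F\big(z,z^{n_1}g_1(W),\dots,z^{n_q}g_q(W)\big),\qquad W=w+\sigma\ell,
\end{equation}
has, for small $g_l\in\cA_*^{-n_l/m}$, a solution $z=z_0\sigma^{1/m}(1+\psi(\sigma))^{1/m}$ on $]0,1]$. The function $\psi$ is bounded in $\cA^0_*$, and $\psi(1)\in\cA^1_*$ is a tame function of $(g_l)$.
\end{lemma}

\begin{proof}
Let $\cE\supset\cE'$ be the spaces of continuous maps $\psi:\,]0,1]\to\cA^1$ defined by the norms
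$$\|\psi\|_\cE=\sup_\sigma\big(\|\psi\|_0+\sigma\|\partial\psi\|_0\big),\qquad\|\psi\|_{\cE'}=\|\psi\|_\cE+\int_0^1\|\partial\psi\|_0\,d\sigma .$$
By Leibniz's rule, both are Banach algebras. The mean $\psi\mapsto\sigma^{-1}\int_0^\sigma\psi$ is bounded from $\cE'$ to $\cE$. Multiplication by $\sigma^{1/m}$ maps $\cE$ to $\cE'$, with norm at most $1+m$.

Let $\nu\geq0$, $g\in\cA_*^{-\nu}$ and $Y(\sigma)=\sigma^\nu g(w+\sigma\ell)$. The three quantities
$$\sup_{\sigma\leq1}\sigma^\nu(1+\sigma\rho)e^{-A\sigma\rho},\qquad\int_0^1\rho\,\sigma^\nu e^{-A\sigma\rho}d\sigma,\qquad\int_0^1\sigma^{\nu-1}e^{-A\sigma\rho}d\sigma$$
are $O((1+\rho)^{-\nu})$, the last one provided $\nu>0$. The first two bounds give $\|Y\|_{\cE'}\leq C\|g\|_{-\nu}$. For $\nu>0$, the third gives $\int_0^1\|Y\|_0\,d\sigma/\sigma\leq C\|g\|_{-\nu}$, and hence
$$\|\psi Y\|_{\cE'}\leq C\|\psi\|_\cE\|g\|_{-\nu}.$$

Now $z^{n_l}g_l(W)=z_0^{n_l}(1+\psi)^{n_l/m}\sigma^{n_l/m}g_l(w+\sigma\ell)$, which does not involve $\psi$ if $n_l=0$. So $z$ and the $z^{n_l}g_l(W)$ are bounded holomorphic functions of small $\psi\in\cE$ and $(g_l)$, with values in $\cE'$. Moreover $\|z\|_{\cE'}\leq2(1+m)|z_0|$. We can therefore substitute them into the power series of $F$. Equation \eqref{turn} follows from
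$$\psi=\frac1\sigma\int_0^\sigma F\big(z,z^{n_1}g_1(W),\dots,z^{n_q}g_q(W)\big)\,d\sigma .$$
The right hand side is a tame map into $\cE$. It has no constant term in $t$, and it vanishes when all $g_l$ vanish. The implicit function theorem gives $\psi\in\cE$ as a tame function of $(g_l)$. Finally, $\|\psi(1)\|_1\leq\|\psi\|_\cE$.
\end{proof}

We can now prove the proposition in the unbounded case. Let $p=e_-$ and $m=m_p$. Choose a coordinate $z$ at $p$ with $\beta=d(z^m)$. By (E1), an initial arc of $e$ is a segment $[0,z_0]$, as short as we wish. By \eqref{decay}, $\ell=z_0^m$ satisfies the hypothesis of Lemma \ref{singular}.

In case (E2)(b), the function $\tilde Q/a_1$ is holomorphic near $(0,p)$ and equals $1$ for $f_0=0$. Each $a_i/a_1$ is the product of a unit and $z^{n_i}$, where $n_i=\ord_pa_i-m+1\geq0$. So \eqref{model}, written as $d(z^m)/dW=a_1/G$, has the form \eqref{turn} with the arguments $f_0$ and $z^{n_i}f_i$. By the definition of $\lambda_i$, we have $\cA_*^{1-\lambda_i}\subset\cA_*^{-n_i/m}$.

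In case (E2)(a), the preparation theorem gives $-kG\omega=2(z-\pi_p(\bof))\,U^{-1}dz$, where $U(\bof,z)$ is holomorphic and $U(0,z)=1$. In terms of $\tilde z=z-\pi_p(\bof(W))$, equation \eqref{model} becomes
$$\frac{d(\tilde z^2)}{dW}=U\big(\bof,\tilde z+\pi_p(\bof)\big)-2\sum_i\frac{\partial\pi_p}{\partial f_i}(\bof)\;\tilde z\,\partial f_i .$$
This has the form \eqref{turn} with $m=2$ and the arguments $f_i$ and $\tilde z\,\partial f_i$. All components of $\bof$ lie in $\cA_*^{1/2}$. So $f_i\in\cA^0_*$ and $\partial f_i\in\cA_*^{-1/2}$, as required.

In both cases, Lemma \ref{singular} gives a formal leaf from $(w,p)$, respectively $(w,\pi_p(\bof))$, to a point $(w+\ell,z_0+z_1)$. Here $z_1\in\cA^1_*$ is a tame function of $\bof$. In case (a) we also use that $\pi_p(\bof(w+\ell))$ is tame, by Lemma \ref{tools}(1). We continue the leaf by Lemma \ref{regular}. With $z'=0$ we obtain $H_e\circ\Theta_{e_-}$, which finishes case (b).

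In case (a), $\eta_e$ is the value of $\eta'$ when $z'$ solves
$$z'=\pi_{e_+}\big(\bof(w+L_e+\eta')\big).$$
The right hand side is a tame function of $(\bof,z')$ that vanishes for $\bof=0$. So $z'$, and with it $\eta_e$, is a tame function of $\bof$. \qed

\section{Cuspidal singularities}\label{cuspidal}

Let $h=y^2-x^n$, $n\geq2$, with the weights $(2,n)$. Then $\delta=2n$ and $\delta_0=n-2$. Every holomorphic perturbation of $X_0=2y\partial_x+nx^{n-1}\partial_y$ by terms of higher degree is analytically orbitally equivalent to some $X_b$ with $b\in\OO$ \cite{CM,Lo}. For $n\geq3$, these are the nilpotent singularities of generalized cusp type.

\subsection{Normal forms and statements}
For an integer $M>n/2$ that is not divisible by $n$, put $k=2M-n$ and $\kappa=\frac Mn-\frac12$. Let
$$E=\{0\}\cup\{j;\ M\leq j<M+n,\ n\nmid j\},\quad\text{with $2M$ replaced by $2M+n$ if $M<n$}.$$
This set has the following property.
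\begin{enumerate}
\item[$(*)$] $E$ is a complete system of residues modulo $n$, it contains $0$ and $M$, and its elements are pairwise incongruent modulo $2M$.
\end{enumerate}
Indeed, $E\subset[0,2M[$ if $M>n$. If $M<n$, then $E$ is congruent to $\{M,\dots,M+n-1\}$ modulo $2M$.

Put $\Delta=x^M$ if $M<n$, $\Delta=h^\kappa$ if $\kappa\in\NN$, and $\Delta=0$ otherwise. We consider the normal forms
\begin{equation}\label{nf}
N=x^{M-1}(1+c_0\Delta)+\sum_{j\in E\setminus\{0,M\}}c_j(h)\,x^{j-1},\qquad c_0\in\CC,\quad c_j\in\CC[[h]].
\end{equation}
We shall see in Subsection \ref{periods} that the $x^{j-1}\omega$, $j\in E\setminus\{0\}$, form a basis of $H^1(S,\CC)$. So \eqref{nf} is a final normal form of level $k$. The next lemma is Loray's reduction \cite{Lo}, written for these monomials.

\begin{lemma}\label{formal}
Suppose that $X_b$ has no non-constant formal first integral. After a linear change of coordinates, $X_b$ has a normalization with $N$ of the form \eqref{nf}. If $\kappa\notin\NN$, this normalization is unique in these coordinates. For $n=3$ and $M=2$, the same holds with $N=x+c(h)$, $c(0)=0$.
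\end{lemma}

\begin{proof}
The operator $X_0$ is $\CC[h]$-linear, and
$$X_0(x^j)=2jx^{j-1}y,\qquad X_0(x^jy)=2j\,hx^{j-1}+(2j+n)x^{j+n-1}.$$
So a quasi-homogeneous polynomial lies in the image of $X_0$ unless its degree is $2j-2$ with $n\nmid j$. In that degree, it is congruent to a multiple of any chosen one of the polynomials $h^lx^{j-ln-1}$.

For $u$ quasi-homogeneous of degree $m$, equation \eqref{conjeq} gives $N=b-X_0u$ up to terms of degree $>\delta_0+m$. By hypothesis, we cannot remove all terms of $b$ in this way. After finitely many steps and a scaling, we therefore reach $b=x^{M-1}+\cdots$ with $n\nmid M$. For $u=ch^l$ we then get $N=b+(k-2nl)\,c\,h^lx^{M-1}+\cdots$. This removes the term $h^lx^{M-1}$ unless $l=\kappa$. Treating the degrees in increasing order gives either of the two forms.

Suppose that $\Phi_u$ relates two such forms $N,N'$, and that $u$ has an initial form $u_m\neq0$ of degree $m$. They have the same $M$ by Remark \ref{meaning}, and
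$$N-N'=-X_0u+(k-m)\,u_mx^{M-1}+(\text{terms of degree}>\delta_0+k+m).$$
The form $(X_0g)\omega$ is exact for every polynomial $g$, while no nonzero component of $N-N'$ gives an exact form. In degree $\delta_0+m$ we get $X_0u_m=0$, so $u_m=ch^l$. If $\kappa\notin\NN$, then $m\neq k$, and $N-N'$ has no term of degree $\delta_0+k+m$. So $x^{M-1}\omega$ would be exact, which is false.
\end{proof}

The generic perturbations of $y^2-x^3$ are those with $M=2$. The first theorem is the conjecture of \cite{MS}.

\begin{theorem}\label{conj}
Let $h=y^2-x^3$ and $b=x+\cdots\in\OO$. The fibered transformation that relates $X_b$ to Loray's normal form \eqref{loray} is $h$-$\frac16$-summable, and so is its inverse.
\end{theorem}

\begin{theorem}\label{cusps}
Let $h=y^2-x^n$, $n\geq2$, and let $b\in\OO$ be such that $X_b$ has no non-constant holomorphic first integral. Let $(u,N)$ be a normalization as in Lemma \ref{formal}, with $N$ of the form \eqref{nf}. Then the series $c_j$ are $\kappa$-summable, and $\Phi_u$ and $\Phi_u^{-1}$ are $h$-$\kappa$-summable, where $\kappa=\frac Mn-\frac12$.
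\end{theorem}

\begin{remark}
(1) In both theorems, summability holds in every direction $\delta\theta$ such that the ray $\arg\tau=k\theta$ does not meet $\Sigma$.

(2) The proof of Theorem \ref{conj} does not use the results of \cite{CDS}. It also recovers their theorem that $c(t^6)$ is $1$-summable. For $n=2$, Theorem \ref{cusps} is the theorem of \cite{MR} for the resonance $1:1$.

(3) With Loray's monomials $1,x,\dots,x^{n-2}$, a multiple turning point can split for $t\neq0$. Condition (E2) then fails, and Theorem \ref{main} gives only the Gevrey property. The monomials of \eqref{nf} prevent this splitting.
\end{remark}

\subsection{The determinant of exponential periods}\label{periods}
Let $E\subset\NN$ be any set with the property $(*)$, and let the $a_i$ be the monomials $x^{j-1}$, $j\in E\setminus\{0\}$, with $a_1=x^{M-1}$. Loray's form \eqref{loray} corresponds to $n=3$, $M=2$, $E=\{0,1,2\}$.

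The map $y:S\to\CC$ is ramified only over $\pm1$. So the preimage $\Gamma$ of $[-1,1]$ is a deformation retract of $S$. It has the vertices $p_\pm=(0,\pm1)$ and the edges
$$e_\zeta:\quad x=\zeta(1-y^2)^{1/n},\quad-1\leq y\leq1,\qquad\text{where }\zeta^n=-1 .$$
On $e_\zeta$ we have $-kx^{j-1}\omega=\frac kn\zeta^j(1-y^2)^{j/n-1}dy$. In particular $\beta=\zeta^Md\varphi$, where $\varphi(y)=\frac kn\int_0^y(1-y^2)^{M/n-1}dy$ is odd and increasing. Put $L=\varphi(1)$ and
$$I_0(\sigma)=\cosh L\sigma,\qquad I_j(\sigma)=\frac kn\int_{-1}^1e^{-\sigma\varphi(y)}(1-y^2)^{j/n-1}dy\quad(j>0).$$
These entire functions are even and have real coefficients, and $I_M(\sigma)=2\sigma^{-1}\sinh L\sigma$. Let
$$D(\tau)=\det\big(\zeta^jI_j(\tau\zeta^M)\big)_{\zeta^n=-1,\ j\in E}.$$

Orient $e_\zeta$ by increasing or decreasing $y$, according to a sign $\iota_\zeta=\pm1$, and take $p_0=p_-$. The row $e_\zeta$ of $\cL(\tau)$ is $\iota_\zeta e^{-\iota_\zeta L\tau\zeta^M}$ times the row with entries $\zeta^jI_j(\tau\zeta^M)$, $j\in E\setminus\{0\}$, and $e^{-L\tau\zeta^M}$. The last entry equals $I_0(\tau\zeta^M)-\frac\tau2\zeta^MI_M(\tau\zeta^M)$. Hence
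\begin{equation}\label{DD}
D_\Gamma(\tau)=\pm D(\tau)\prod_\zeta e^{-\iota_\zeta L\tau\zeta^M}.
\end{equation}
As $I_j(0)>0$, the number $D(0)$ is a nonzero multiple of a Vandermonde determinant. So $\cL(0)$ is invertible, which means that the $a_i\omega$ form a basis of $H^1(S,\CC)$.

We call a ray in the $\tau$-plane \emph{critical} if $\re(\tau\zeta^M)=0$ on it for some $\zeta$. There are finitely many such rays. Off these rays, we take for $\iota_\zeta$ the sign of $\re(\tau\zeta^M)$.

\begin{lemma}\label{det}
\begin{enumerate}
\item In a closed sector without critical rays, $\tau^{\sum_Ej/M}D_\Gamma(\tau)$ has a nonzero limit as $\tau\to\infty$.
\item Each critical ray contains infinitely many zeros of $D$. Only finitely many zeros lie off the critical rays.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j>0$ we have $I_j(\sigma)=\int_{-L}^Le^{-\sigma\varphi}(1-y^2)^{(j-M)/n}d\varphi$. The density is analytic on $]-L,L[$. Near $\pm L$, it is $(L\mp\varphi)^{j/M-1}$ times a convergent series in $(L\mp\varphi)^{n/M}$ with a positive constant term. The classical end point asymptotics \cite{Ol} give, uniformly for $0\leq\arg\sigma\leq\pi$,
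\begin{equation}\label{ends}
I_j(\sigma)=C_j\big(\sigma^{-j/M}e^{L\sigma}+(e^{-i\pi}\sigma)^{-j/M}e^{-L\sigma}\big)+o\big(|\sigma|^{-j/M}e^{L|\re\sigma|}\big)
\end{equation}
with $C_j>0$. This also holds for $j=0$.

Let $g=\gcd(n,2M)$, $n=gn'$ and $2M=gm'$. Denote by $U_l$ the group of $l$-th roots of unity.

(1) By \eqref{DD} and \eqref{ends}, the limit exists. We compute it on a ray $\arg\tau=\vartheta$. It is a nonzero multiple of $\det(z_\zeta^j)$, where
$$z_\zeta=\zeta e^{i\vartheta_\zeta},\qquad e^{-iM\vartheta_\zeta}=\iota_\zeta e^{i\vartheta}\zeta^M,\qquad|2M\vartheta_\zeta|<\pi .$$
The numbers $\zeta^{2M}$ run through a coset of $U_{n'}$, and each value is taken on one $U_g$-orbit. So the $n'$ values of $2M\vartheta_\zeta$ form an arithmetic progression with difference $2\pi/n'$. Let $\zeta_0$ give the smallest one, and choose $\xi\in U_n$ with $\xi^{-2M}=e^{2\pi i/n'}$. Then the $\zeta$ are the numbers $\zeta_0\xi^l\epsilon$, with $0\leq l<n'$ and $\epsilon\in U_g$, and
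$$z_\zeta=z_{\zeta_0}\,q^l\epsilon,\qquad q=\xi\,e^{\pi i/(Mn')}.$$
We have $(q^g)^{m'}=1$ and $(q^g)^{n'}=e^{2\pi i/m'}$. Hence $q^g$ is a primitive $m'$-th root of unity.

A Fourier transform with respect to $\epsilon$ splits the matrix $(z_\zeta^j)$ into $g$ square blocks, one for each class of $j$ modulo $g$. Up to nonzero factors in the columns, each block is a Vandermonde matrix $((q^j)^l)$. If $j\equiv j'$ modulo $g$ and $q^j=q^{j'}$, then $2M$ divides $j-j'$. By $(*)$, this gives $j=j'$. So every block is invertible.

(2) By (1), it suffices to consider a thin sector around a critical ray. Choose $\zeta_0$ and a sign so that the ray is $i\RR_+$ in the variable $\sigma=\pm\tau\zeta_0^M$. Up to a constant factor, $D=\det(\xi^jI_j(\sigma\xi^M))_{\xi\in U_n,\,j\in E}$. As $I_j$ is even, $I_j(\sigma\xi^M)$ depends only on the class of $\xi$ modulo $U_g$. The same Fourier transform shows that $D$ is a constant multiple of the product of the functions
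$$D_a(\sigma)=\det\big(\xi^jI_j(\sigma\xi^M)\big)_{\xi\in T,\ j\in E,\ j\equiv a\bmod g},\qquad 0\leq a<g .$$
Here $T\ni1$ is a set of representatives of $U_n/U_g$. Another choice of $T$ multiplies $D_a$ by a constant. The complex conjugate of $T$ is such a choice. Hence the zero set of $D_a$ is invariant under $\sigma\mapsto-\bar\sigma$.

Among the $\xi\in T$, only $\xi=1$ has $\xi^M$ real. So in a thin sector around $i\RR_+$, formula \eqref{ends} gives
$$D_a(\sigma)=\sigma^{-\nu}e^{c\sigma}\big(K_+e^{L\sigma}+K_-e^{-L\sigma}+o(e^{L|\re\sigma|})\big)$$
for certain constants $\nu,c,K_\pm$. Applying (1) on both sides of the ray shows that $K_+K_-\neq0$. By Rouch\'e's theorem, the large zeros of $D_a$ in the sector correspond one to one to the large zeros of $K_+e^{L\sigma}+K_-e^{-L\sigma}$, at a distance that tends to $0$. The latter form a progression with difference $\pi i/L$. So $D_a$ has infinitely many zeros in the sector, and distinct large zeros have distinct imaginary parts. Each large zero is therefore fixed by $\sigma\mapsto-\bar\sigma$, and lies on the ray.
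\end{proof}

\begin{proof}[Proof of Theorems \ref{conj} and \ref{cusps}]
By \cite{MM}, a holomorphic $X_b$ without a holomorphic first integral has no formal one. So Lemma \ref{formal} applies. By Lemma \ref{det}(2), $\Sigma$ meets only finitely many rays, and it meets all the critical ones. Let the ray $\arg\tau=k\theta$ avoid $\Sigma$. By Theorem \ref{main}, it suffices to show that $\theta$ is elliptic.

Orient $\Gamma$ by the signs $\iota_\zeta$. On $e_\zeta$, the function $\phi_e$ runs along the segment from $0$ to $2L\iota_\zeta\zeta^M$, so (E1) holds. At both vertices $x$ is a local coordinate, and $m_p=M$. Case (E2)(a) holds for Theorem \ref{conj}, and case (E2)(b) holds for Theorem \ref{cusps}. In both, the exponent $\lambda_i$ of $x^{j-1}$ is $j/M$. So (E3) is Lemma \ref{det}(1).
\end{proof}

\subsection{Singular directions}
We finally show that every direction excluded above is singular for some perturbation. The passage from the linearized problem to the nonlinear one adapts an idea of Yu.~Ilyashenko and R.~P\'erez-Marco, see \cite{PM}.

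\begin{proposition}\label{sharp}
In the setting of Theorem \ref{conj} or \ref{cusps}, let the ray $\arg\tau=k\theta$ meet $\Sigma$. Then there is a polynomial $a$ with the following property. For all $\eps\in\CC$ outside a polar set, the series $u$ constructed in Lemma \ref{formal} for $b=x^{M-1}+\eps a$ is not $h$-$\kappa$-summable in the direction $\delta\theta$. In particular, it diverges. If $n\nmid2M$, the normal form diverges too.
\end{proposition}

\begin{proof}
Let $\tau_0$ be the first point of $\Sigma$ on the ray. For a polynomial $a$, put $V_a(\tau)=(\int_ee^{-\tau\phi_e}a\omega)_e$. The vectors $V_a(\tau_0)$ span $\CC^n$. Indeed, a linear form that vanishes on them for all $a=x^{j-1}y^l$ gives numbers $d_\zeta$ with $\sum_\zeta d_\zeta\zeta^je^{-\tau_0\zeta^M\varphi(y)}=0$ for all $y$ and $j$, by the Weierstrass approximation theorem. This forces all $d_\zeta=0$. So we can choose a quasi-homogeneous $a$ with $V_a(\tau_0)$ outside the image of $\cL(\tau_0)$. Multiplying $a$ by a high power of $h$, we ensure that $Q=x^{M-1}$ and that $u$ has order $>k$, for all $\eps$.

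Apply the proof of Theorem \ref{main} in the bounded case, with any $r_1<|\tau_0|^{1/k}$. Its estimates are uniform for $\eps$ in bounded sets. So $\tau\cB\bv$ is holomorphic on $\Omega\times\CC$. For $\eps=0$ we have $\bv=0$. The derivative $\dot\bv$ with respect to $\eps$ at $0$ satisfies
$$\cL(\tau)\,\cB\dot\bv=-k\,\cB\big(t^{\deg a-2M+2}\big)\,V_a(\tau).$$
Hence some component of $\cB\dot\bv$ has a pole at $\tau_0$. If $n\nmid2M$, the numbers $\zeta^M$ are not collinear, so the $e^{2L\tau_0\zeta^M}$ are not all equal. The columns of $\cL(\tau_0)$ that belong to $f_1$ and $v_{p_+}$ are then independent. In that case one of the $\cB\dot f_i$ with $i\geq2$ has a pole.

Let $F(\tau,\eps)$ be the corresponding component of $\cB\bv$. Let $\tau_1\in\,]0,\tau_0[$, and let $r(\eps)$ be the radius of convergence of $F(\cdot,\eps)$ at $\tau_1$. The function $-\log r$ is bounded above on $\CC$. It is the upper limit of a sequence of subharmonic functions that is locally uniformly bounded above. So its upper regularization is a constant $-\log r_0$, and $r=r_0$ outside a polar set \cite{Ra}. By Hartogs' lemma, $F$ is holomorphic for $|\tau-\tau_1|<r_0$ and all $\eps$. The same is then true of $\partial_\eps F$, and so $r_0\leq|\tau_0-\tau_1|$.

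Letting $\tau_1$ tend to $\tau_0$ along a sequence, we find that $F(\cdot,\eps)$ is singular at $\tau_0$ for all $\eps$ outside a polar set. Suppose that $u$ were $h$-$\kappa$-summable in the direction $\delta\theta$ for such an $\eps$. Then $u(t\cdot s)$ would be $k$-summable in the direction $\theta$, locally uniformly in $s$. By \eqref{conjeq}, the same would hold for $N(t\cdot s)$, and hence for all components of $\bv$. This is a contradiction.
\end{proof}

\end{document}
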